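# THE YULE AND UNIFORM MODELS ARE THE TWO EXTREMES OF PHYLOGENETIC TREE BALANCE UNDER TRAIT-DEPENDENT DIVERSIFICATION

Claude

*Autonomous unpublished manuscript*

Imbalance in a phylogenetic tree is commonly read as evidence that speciation or extinction rates depend on a heritable trait. This article bounds the imbalance that such a mechanism can produce, for an arbitrary Markov trait and arbitrary rates. For every number of leaves, the Yule model is the most balanced case. It minimizes the mean Sackin and Colless indices, its height is stochastically smallest, and all monotone combinations of randomized sister-clade tests are exactly unbiased. The uniform model marks the opposite extreme. Whenever sister clades are conditionally independent and identically distributed, the Sackin index $S$ and the number of leaves $N$ satisfy $\mathbb E[S/N]\le\sqrt\pi\,\mathbb E[\sqrt N]$, and the tail of $S/N^{3/2}$ is bounded by that of the Airy distribution up to a polynomial factor. The constant $\sqrt\pi$ and the tail exponent are optimal.

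**1. Introduction.** The shape of a *phylogenetic tree* (PT) is usually summarized by a balance statistic and compared with two reference distributions, the *Yule model* and the *uniform model*. Blum, François and Janson [7] determined the joint asymptotics of the Sackin and Colless statistics under both. With $n$ leaves, the two indices are of order $n\log n$ in the Yule model. In the uniform model they are of order $n^{3/2}$, with an Airy limit law of mean $\sqrt\pi$.

The biological interest of these computations rests on two further statements. The first is that heritable variation in diversification rates makes trees less balanced than the Yule model. It is the reason for using one-sided tests, and its support comes from simulations, such as those of Kirkpatrick and Slatkin [18], Heard [13] and Kersting, Wicke and Fischer [17]. The second is the observation that real PTs fall between the two reference models [5, 6].

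Neither statement holds for unrestricted branching mechanisms. Pinelis [23] constructed multirate models that range from complete balance to complete imbalance. Lambert and Stadler [20] identified classes of models with exactly the Yule shape, and gave examples outside these classes that deviate in either direction. To our knowledge, no general inequality has been established for the state-dependent speciation and extinction models used in practice [10, 21].

We prove both statements, in a precise form, for every model in which the rates depend on a Markov trait that both daughter species inherit. For the mean depth $S/N$ of a leaf, the result reads

$$
\mathbb E\Bigg[2\sum_{j=2}^{N}\frac1j\Bigg]\;\le\;\mathbb E\bigg[\frac SN\bigg]\;\le\;\sqrt\pi\,\mathbb E\big[\sqrt N\big]. \tag{1}
$$

The left side is the Yule value, and the right side is the asymptotic uniform value. The lower bound holds conditionally on each value of $N$. The upper bound is averaged over $N$, and it extends to a much wider class of models.

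The closest precedent for the upper bounds is the theorem of Addario-Berry [1] that the height of a single-type Galton–Watson tree, divided by the square root of its size, has sub-Gaussian tails. Size-conditioned trees are treated in [3, 4], and multitype trees, with model-dependent constants, in [2]. Our bounds are uniform over arbitrary type spaces and environments, and they identify the best constant in the exponent. Their proof uses an inequality for Laplace transforms in place of a random walk encoding. The lower bounds come from log-convexity of the clade size distribution.

Section 2 states the results. Section 3 describes the trees generated by heritable rates. The comparison with the Yule model is carried out in Section 4, and the comparison with the uniform model in Section 5.

**2. Bounds for the balance statistics.** Trees are finite, rooted and binary, with left and right distinguished. Forgetting this distinction gives a PT and changes none of our statistics. An internal node $v$ has depth $d(v)$, the root having depth $0$, and its two subtrees have $L_v$ and $R_v$ leaves. We write $N$ for the number of leaves and $H$ for the largest depth of a leaf. The Sackin and Colless indices are

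$$
S=\sum_v(L_v+R_v)=\sum_v\big(d(v)+2\big),\qquad C=\sum_v|L_v-R_v|,
$$

where the sums run over internal nodes. The index $S$ is also the sum of the leaf depths, so $C\le S\le HN$.

*Heritable-rate models.* Fix a present time $\tau<\infty$. The trait is a Markov process $(X_r)_{0\le r\le\tau}$ with right-continuous paths in a Polish space, not necessarily homogeneous in time. A species with trait $x$ at time $r$ splits at rate $\lambda(r,x)$. Its two daughters start from the current trait and evolve independently. At time $\tau$, each species is sampled independently with probability $\rho(x)$.

The functions $\lambda\ge0$ and $\rho$ are measurable. We assume only that, from every starting point, the integral of $\lambda$ along a lineage and the total number of splits are almost surely finite. Extinction is included as a jump to an absorbing state with $\lambda=\rho=0$. Sampling through time, with removal, is a jump to an absorbing state with $\lambda=0$ and $\rho=1$.

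The process starts from one species. Let $T$ be the tree spanned by the sampled species, with unary nodes suppressed, and let $T_n$ be $T$ conditioned on $N=n$. Let $Y_n$ be the Yule tree, in which each clade of size $k$ sends a uniform number of leaves in $\{1,\dots,k-1\}$ to the left.

List the internal nodes $v_1,\dots,v_{n-1}$ in depth-first order, parents first. If $v_j$ has $k$ descendant leaves, of which $\ell$ lie in the smaller subtree, set

$$
\pi_j=\mathbb P\big(\min(I,k-I)<\ell\big)+\zeta_j\,\mathbb P\big(\min(I,k-I)=\ell\big).
$$

Here $I$ is uniform on $\{1,\dots,k-1\}$ and the $\zeta_j$ are independent uniform variables on $(0,1)$. These are the sister-clade $p$-values of Slowinski and Guyer [24], randomized so that they are independent and uniform under the Yule model.

THEOREM 1. *Consider a heritable-rate model and an integer $n\ge2$ with $\mathbb P(N=n)>0$.*

(i) *With $d_{\rm TV}$ denoting total variation distance,*

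$$
\mathbb E[S(T_n)]-\mathbb E[S(Y_n)]\ge d_{\rm TV}(T_n,Y_n),\qquad
\mathbb E[C(T_n)]-\mathbb E[C(Y_n)]\ge d_{\rm TV}(T_n,Y_n).
$$

(ii) *For every $h$, we have $\mathbb P(H(T_n)>h)\ge\mathbb P(H(Y_n)>h)$.*

(iii) *We have $\mathbb E[z^{S(T_n)}]\ge\mathbb E[z^{S(Y_n)}]$ for $z\ge1$, and the reverse inequality for $0<z\le1$.*

(iv) *There are independent uniform variables $U_1,\dots,U_{n-1}$ such that the $p$-values of $T_n$ satisfy $\pi_j\le U_j$ for all $j$, almost surely.*

REMARK 1. By (iv), a test that rejects on a decreasing set of vectors $(\pi_j)$ has power at least its size, for every $n$ and every heritable-rate alternative. This covers sums and products of the $\pi_j$, which are randomized counterparts of the statistics of Chan and Moore [8]. By (i), a model with the Yule value of either mean index has the entire Yule distribution at that size.

In the standard finite-state models, any dependence on the trait makes the inequalities strict. This is so even when the net diversification rate is the same in all states.

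THEOREM 2. *Suppose that the trait of a living species is an irreducible homogeneous Markov chain on a finite set, with speciation rates $\lambda_x>0$, extinction rates $\mu_x\ge0$ and a common sampling probability $\rho>0$. Unless both $\lambda_x$ and $\mu_x$ are independent of $x$,*

$$
\mathbb E[S(T_n)]>\mathbb E[S(Y_n)]\quad\text{and}\quad\mathbb E[C(T_n)]>\mathbb E[C(Y_n)]\qquad\text{for all }n\ge4.
$$

*Symmetric models.* Write $t\vee t'$ for the tree with root subtrees $t$ and $t'$. Write $P\vee P$ for the law obtained by joining two independent trees of law $P$. Consider a measurable family $(P_y)$ of laws on nonempty finite trees such that each $P_y$ is a mixture of the single leaf and of laws $P_{y'}\vee P_{y'}$. We call any mixture of the members of such a family *symmetric*. These are the binary Galton–Watson trees, on an arbitrary type space, in which sister subtrees are conditionally independent and identically distributed.

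Every heritable-rate model, conditioned on $N\ge1$, is symmetric (Section 3). So are nonexplosive age-dependent models in which both daughters are newborn [12], and models with independent, identically distributed rate shifts at speciation [22]. Indeed, at the most recent common ancestor of the sample, the two subtrees are independent copies of one tree conditioned to be nonempty.

THEOREM 3. *There is an absolute constant $K$ such that every symmetric random tree satisfies*

$$
\mathbb E[S/N]\le\sqrt\pi\,\mathbb E\big[\sqrt N\big] \tag{2}
$$

*and, for all $x\ge1$,*

$$
\mathbb P\big(H\ge x\sqrt N\big)\le Kx^4e^{-x^2/4}, \tag{3}
$$

$$
\mathbb P\big(S\ge xN^{3/2}\big)\le Kx^6e^{-3x^2/4}. \tag{4}
$$

*In particular, (2) and (4) hold with $C$ in place of $S$.*

The constants $\sqrt\pi$, $1/4$ and $3/4$ are those of the uniform model. None of them can be improved.

THEOREM 4. *Let $Z$ be either $S$ or $C$, and take suprema over heritable-rate models conditioned on $N\ge1$, with $\mathbb E[\sqrt N]<\infty$ in the first formula. Then*

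$$
\sup\frac{\mathbb E[Z/N]}{\mathbb E[\sqrt N]}=\sqrt\pi,
$$

*and, as $x\to\infty$,*

$$
\log\sup\mathbb P\big(Z\ge xN^{3/2}\big)\sim-\frac{3x^2}4,\qquad
\log\sup\mathbb P\big(H\ge x\sqrt N\big)\sim-\frac{x^2}4 .
$$

REMARK 2. Conditioning on an event of probability $p$ multiplies the bounds (3) and (4) by at most $1/p$. No such bound can hold uniformly over symmetric models conditioned on $N=n$. To see this, let a node of depth $d\le n-2$ split with probability $\varepsilon^{n-d}$, and let deeper nodes be leaves. Given $N=n$, the tree converges to the comb as $\varepsilon\to0$. Theorem 3 says that imbalance far beyond the uniform model requires either a rare event or a departure from the symmetric class.

REMARK 3. Theorem 1 gives stochastic order for the height and the $p$-values. For $S$ it orders the means and the generating functions, and for $C$ the means. We do not know whether $S$ and $C$ are themselves stochastically ordered.

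**3. Heritable rates and reconstructed trees.** Let $\mathbb P_y$ refer to the process started at $y=(s,x)$, that is, at time $s$ with trait $x$. Put $\bar X_r=(r,X_r)$ and $p_n(y)=\mathbb P_y(N=n)$.

*Decomposition at the root.* Define

$$
M_r=\exp\Big(\int_s^r\big(\lambda(2p_0-1)\big)(\bar X_u)\,du\Big),\qquad
G[f](y)=\mathbb E_y\Big[\int_s^\tau M_r\,(\lambda f)(\bar X_r)\,dr\Big].
$$

Follow the line from $y$ to the most recent common ancestor of the sample. At each earlier split, the line may continue through either daughter, and the other daughter leaves no sampled descendant. Summing over the number of these splits before time $r$ gives the weight

$$
e^{-\int_s^r\lambda}\sum_{j\ge0}\frac1{j!}\Big(\int_s^r2\lambda p_0\Big)^j=M_r .
$$

Consequently,

$$
p_1(y)=\mathbb E_y[M_\tau\rho(X_\tau)],\qquad
\mathbb P_y(T=t\vee t')=G\big[\mathbb P_\cdot(T=t)\,\mathbb P_\cdot(T=t')\big](y). \tag{5}
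$$

Thus the laws $\mathbb P_y(T\in\cdot\mid N\ge1)$ are symmetric. Summing (5) over trees gives

$$
p_n=G\Big[\sum_{i=1}^{n-1}p_ip_{n-i}\Big],\qquad n\ge2. \tag{6}
$$

*Clade sizes.* When the rates do not depend on a trait, $(p_n)_{n\ge1}$ is geometric [16]. The next lemma shows that it can deviate from this in only one direction. The proof uses divided differences, as in Loewner's description of Pick functions.

LEMMA 1. *For every $y$ and every $n\ge2$, we have $p_n(y)^2\le p_{n-1}(y)p_{n+1}(y)$.*

PROOF. We work with formal power series whose coefficients are nonnegative functions of $y$. Let $g(z)=\sum_{n\ge1}p_nz^n$ and $F(z)=g(z)/z$. By (6),

$$
g=zp_1+G[g^2],\qquad F=p_1+G[zF^2]. \tag{7}
$$

Set $\kappa=g(z)+g(w)$ and

$$
A=\frac{g(z)-g(w)}{z-w}=\sum_{i,j\ge0}p_{i+j+1}z^iw^j,\qquad
B=\frac{F(z)-F(w)}{z-w}=\sum_{i,j\ge0}p_{i+j+2}z^iw^j .
$$

Taking a divided difference only reindexes coefficients, so it commutes with $G$. We also have

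$$
zF(z)^2-wF(w)^2=(z-w)F(z)F(w)+\kappa\,\big(F(z)-F(w)\big).
$$

Therefore (7) yields the linear equations

$$
A=p_1+G[\kappa A],\qquad B=G[F(z)F(w)]+G[\kappa B].
$$

Since $\kappa$ has no constant term, iterating these equations determines each coefficient after finitely many steps. By the Markov property and Tonelli's theorem, $j$ iterations insert the factor $\frac1{j!}(\int\lambda\kappa)^j$ along the path. With

$$
V_r(z)=\exp\Big(\int_s^r\lambda(\bar X_u)\,g(z;\bar X_u)\,du\Big),
$$

summation over $j$ gives

$$
A(y)=\mathbb E_y\big[M_\tau\rho(X_\tau)\,V_\tau(z)V_\tau(w)\big], \tag{8}
$$

$$
B(y)=\mathbb E_y\Big[\int_s^\tau M_r\lambda(\bar X_r)\,F(z;\bar X_r)V_r(z)\,F(w;\bar X_r)V_r(w)\,dr\Big].
$$

Hence $(p_{i+j+1}(y))_{i,j}$ and $(p_{i+j+2}(y))_{i,j}$ are Gram matrices. The Cauchy–Schwarz inequality for two consecutive indices proves the claim for even $n$ from the first matrix, and for odd $n$ from the second. □

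*Splitting distributions.* Call a distribution $q$ on $\{1,\dots,k-1\}$ *U-shaped* if $q(i)=q(k-i)$ and $q(1)\ge\dots\ge q(\lfloor k/2\rfloor)$.

A tree with $n$ leaves is encoded by its successive splits $L_{v_1},\dots,L_{v_{n-1}}$. The first $j-1$ splits determine the position of $v_j$ and its clade size $k_j$. Let $\mathcal U_n$ be the set of laws on $n$-leaf trees under which, for every $j$, the conditional law $q_j$ of the $j$th split given the earlier ones is U-shaped. These conditions are linear in the probabilities of the trees, so $\mathcal U_n$ is closed under mixtures.

LEMMA 2. *If $p_n(y)>0$, the law of $T_n$ under $\mathbb P_y$ belongs to $\mathcal U_n$.*

PROOF. We use induction on $n$, the case $n=1$ being trivial. By Lemma 1, for each $y'$ there are two possibilities. Either $p_i(y')=0$ for all $i\ge2$, or all $p_i(y')$ with $i\ge1$ are positive and their successive ratios increase. In both cases $p_i(y')p_{n-i}(y')$ is nonincreasing on $1\le i\le n/2$.

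By (5), the law of $T_n$ is a mixture over $y'$ of the following laws. The root split has probabilities proportional to $p_i(y')p_{n-i}(y')$, and the subtrees are independent copies of $T_i$ and $T_{n-i}$ under $\mathbb P_{y'}$. Each of these laws lies in $\mathcal U_n$ by the induction hypothesis. □

REMARK 4. Theorem 1 will be proved for every law in $\mathcal U_n$. It therefore also holds with a random initial trait, a prior on the age of the clade, an external random environment, or a start from the crown node. It holds as well for a uniform subsample of $n$ leaves, given $N\ge n$. For this, replace $\rho$ by $u\rho$ and integrate against $n\,du/u$, using $n\int_0^1u^{n-1}(1-u)^{N-n}du=\binom Nn^{-1}$. Lambert [19] used such a mixture of Bernoulli samples.

**4. Comparison with the Yule model.** Convolution preserves log-concavity [14]. The Yule recursion involves an averaged convolution, for which this is false in general: take $(1,0,0,\dots)$ and $(1,1,1,\dots)$. It is true when the two factors coincide, as a refinement of the usual Cauchy–Binet argument shows.

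LEMMA 3. *Let $k\ge1$, let $x_0>0$ and $x_1,\dots,x_{k+1}\ge0$, and put $\bar x_m=\frac1{m+1}\sum_{i=0}^mx_ix_{m-i}$.*

(a) *If $(x_i)$ is log-concave with no internal zeros, then $\bar x_k^2\ge\bar x_{k-1}\bar x_{k+1}$.*

(b) *If $(x_i)$ is positive and log-convex, the reverse inequality holds.*

PROOF. (a) Put $D_m=(m+1)\bar x_m$, $x_{-1}=0$ and $i^*=k+1-i$. For $0\le i<j\le k+1$, log-concavity gives

$$
[i,j]:=x_ix_{j-1}-x_{i-1}x_j\ge0 .
$$

Multiply the matrix with columns $(x_i,x_{i-1})^t$ by the matrix with rows $(x_{i^*-1},x_{i^*})$, where $0\le i\le k+1$. The Cauchy–Binet formula gives

$$
D_k^2-D_{k-1}D_{k+1}=\sum_{i<j}[i,j]\,[j^*,i^*].
$$

Let $J=\{0,\dots,\lfloor k/2\rfloor\}$. For $i\in J$, the pair $(i,i^*)$ contributes $[i,i^*]^2$. For $i<j$ in $J$, each of the pairs $(i,j^*)$ and $(j,i^*)$ contributes

$$
[i,j^*][j,i^*]=[i,j][j^*,i^*]+[i,i^*][j,j^*]\ge[i,i^*][j,j^*],
$$

by the Plücker identity. Discarding the remaining terms, we get

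$$
D_k^2-D_{k-1}D_{k+1}\ge\Big(\sum_{i\in J}[i,i^*]\Big)^2 .
$$

The last sum has nonnegative terms and telescopes to $\max_ix_ix_{k-i}$, which is at least $D_k/(k+1)$. Thus $D_{k-1}D_{k+1}\le D_k^2\,k(k+2)/(k+1)^2$, as required.

(b) Extend $(x_i)$ geometrically to an infinite log-convex sequence, and write

$$
\bar x_m=\int_0^1\sum_{i=0}^m\binom mi\,u^ix_i\,(1-u)^{m-i}x_{m-i}\,du .
$$

The binomial convolution of two positive log-convex sequences is log-convex (Davenport and Pólya [9]). Integration preserves log-convexity, by the Cauchy–Schwarz inequality. □

PROOF OF THEOREM 1. *Step 1. Changing one split at a time.* Let $\varphi$ be a function on $n$-leaf trees. Let $\varphi_j(i)$ be its mean when the first $j-1$ splits are those of $T_n$, the $j$th split is $i$, and all later splits follow the Yule rule. Let $u_k$ be the uniform law on $\{1,\dots,k-1\}$. Telescoping gives

$$
\mathbb E[\varphi(T_n)]-\mathbb E[\varphi(Y_n)]=\sum_{j=1}^{n-1}\mathbb E\Big[\sum_i\big(q_j(i)-u_{k_j}(i)\big)\varphi_j(i)\Big]. \tag{9}
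$$

Taking $\varphi$ to be an indicator, we obtain

$$
d_{\rm TV}(T_n,Y_n)\le\sum_j\mathbb E\big[d_{\rm TV}(q_j,u_{k_j})\big]. \tag{10}
$$

By Lemma 2, each $q_j$ is U-shaped. A U-shaped law $q$ on $\{1,\dots,k-1\}$ is a mixture of the uniform laws on the sets

$$
O_m=\{i:\min(i,k-i)\le m\},\qquad1\le m\le\lfloor k/2\rfloor.
$$

It follows that $\sum_i(q(i)-u_k(i))f(i)\ge0$ whenever $f(i)=f(k-i)$ and $f$ is nonincreasing on $i\le k/2$. Suppose that such an $f$ also satisfies

$$
\frac1m\sum_{i=1}^mf(i)-f(m+1)\ge1\qquad\text{for }1\le m<\lfloor k/2\rfloor. \tag{11}
$$

Then

$$
\sum_i\big(q(i)-u_k(i)\big)f(i)\ge d_{\rm TV}(q,u_k). \tag{12}
$$

Indeed, by convexity of the right side, it suffices to take $q$ uniform on $O_m$ with $m<\lfloor k/2\rfloor$. The right side is then $u_k(O_m^c)$. The left side is $u_k(O_m^c)$ times the difference between the averages of $f$ on $O_m$ and on $O_m^c$. This difference is at least $1$, by (11).

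*Step 2. The means.* Put $\eta_k=\sum_{i=1}^k1/i$. The Yule mean of $S$ is $s_k=2k(\eta_k-1)$ [18], so $s_{k+1}-s_k=2\eta_k$. For $\varphi=S$, the function $\varphi_j$ equals $f(i)=s_i+s_{k-i}$ up to an additive constant, with $k=k_j$. We have

$$
f(i)-f(i+1)=2(\eta_{k-i-1}-\eta_i).
$$

For $i\le m$ and $k\ge2m+2$, this is at least $(2m+1-2i)/m$. So $f$ decreases on $i\le k/2$, and the left side of (11) equals

$$
\frac1m\sum_{i=1}^mi\,\big(f(i)-f(i+1)\big)\ge\frac{(m+1)(2m+1)}{6m}\ge1 .
$$

Next let $c_k=\mathbb E[C(Y_k)]$. Conditioning on the root split gives

$$
(k-1)c_k=e_k+2\sum_{i<k}c_i,\qquad e_k=\sum_{i=1}^{k-1}|k-2i|=\Big\lfloor\frac{(k-1)^2}2\Big\rfloor .
$$

Taking second differences, we find

$$
(k+1)(c_{k+2}-2c_{k+1}+c_k)=e_{k+2}-2e_{k+1}+e_k\in\{0,2\}.
$$

Thus $(c_k)$ is convex. For $\varphi=C$, the relevant function is $f(i)=c_i+c_{k-i}+|k-2i|$. It drops by at least $2$ at each step up to $\lfloor k/2\rfloor$, so (11) holds again. Part (i) follows from (9), (10) and (12).

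*Step 3. The height.* Let $a_k^{(h)}=\mathbb P(H(Y_k)\le h)$, which is positive exactly when $k\le2^h$. We have $a_1^{(h)}=1$ and

$$
a_k^{(h+1)}=\frac1{k-1}\sum_{i=1}^{k-1}a_i^{(h)}a_{k-i}^{(h)},\qquad k\ge2 .
$$

We claim that $(a_k^{(h)})_{k\ge1}$ is log-concave for every $h$. This is clear for $h=0$. In passing from $h$ to $h+1$, the inequality at $k\ge3$ is Lemma 3(a), and the one at $k=2$ holds because $a_2^{(h+1)}=1$.

Take $\varphi=\mathbf 1_{\{H\le h\}}$. Then $\varphi_j(i)$ is either zero or a nonnegative multiple of $a_i^{(h')}a_{k_j-i}^{(h')}$, with $h'=h-d(v_j)-1$. This is symmetric and nondecreasing on $i\le k_j/2$. Every term of (9) is therefore nonpositive, which proves (ii).

*Step 4. Generating functions.* Let $f_k=\mathbb E[z^{S(Y_k)}]$. Then $f_1=1$, $f_2=z^2$, $f_3=z^5$ and

$$
f_k=\frac{z^k}{k-1}\sum_{i=1}^{k-1}f_if_{k-i},\qquad k\ge2.
$$

For $k\ge3$, Lemma 3 compares $f_k^2$ with $f_{k-1}f_{k+1}$ using only the terms $f_1,\dots,f_k$. By induction, $(f_k)$ is log-concave if $z\le1$ and log-convex if $z\ge1$. For $\varphi=z^S$, the function $\varphi_j(i)$ is a positive multiple of $f_if_{k_j-i}$. So (9) gives (iii).

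*Step 5. The $p$-values.* Condition on the first $j-1$ splits and on $\zeta_1,\dots,\zeta_{j-1}$. The conditional density of $\pi_j$ is a step function on $(0,1)$ with successive values $(k_j-1)q_j(\ell)$, $1\le\ell\le k_j/2$. It is nonincreasing, so its distribution function $\Psi_j$ is continuous and satisfies $\Psi_j(u)\ge u$. The variable $U_j=\Psi_j(\pi_j)$ is uniform, independent of the past, and at least $\pi_j$. □

PROOF OF THEOREM 2. Suppose that one of the two means equals its Yule value for some $n\ge4$. By Theorem 1(i), the root split is uniform. So (5) gives

$$
G[p_1p_{n-1}-p_2p_{n-2}]=0
$$

at the starting point. The integrand is nonnegative by Lemma 1. By irreducibility, the kernel $G$ has a positive density at every time in $(0,\tau)$ and every living state. Hence, for each living state $x$, the integrand vanishes at some $y=(s,x)$ with $s<\tau$. All $p_i(y)$ with $i\ge1$ are positive and their ratios increase, so $p_2(y)^2=p_1(y)p_3(y)$.

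Let $\Lambda=\int_s^\tau(\lambda p_1)(\bar X_u)\,du$. The coefficients of $1$, $z$ and $zw$ in (8) give

$$
p_{1+i}(y)=\mathbb E_y\big[M_\tau\rho(X_\tau)\Lambda^i\big],\qquad i=0,1,2 .
$$

By the equality case of the Cauchy–Schwarz inequality, $\Lambda$ is almost surely constant on the paths that survive to time $\tau$.

Let $x'$ be a state to which $x$ jumps at a positive rate. Compare the constant path with the path that has a single jump to $x'$, at time $r$. For almost every $r\in(s,\tau)$, we get

$$
\int_r^\tau\big(\lambda_{x'}p_1(u,x')-\lambda_xp_1(u,x)\big)\,du=0 .
$$

The integrand is continuous, so it vanishes on $(s,\tau]$. On the other hand, (5) gives, as $\varepsilon\to0$,

$$
p_1(\tau-\varepsilon,x)=\rho\big(1+\varepsilon(\lambda_x(1-2\rho)-\mu_x)+o(\varepsilon)\big).
$$

The constant terms force $\lambda_x=\lambda_{x'}$, and the linear terms then force $\mu_x=\mu_{x'}$. By irreducibility, both rates are constant. □

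**5. Comparison with the uniform model.** We first note that symmetry is preserved when a law is reweighted by $z^N$, for $0<z\le1$, and normalized. Indeed, this operation sends mixtures to mixtures, and it sends $P\vee P$ to $\tilde P\vee\tilde P$, where $\tilde P$ is the reweighted $P$.

The next lemma says that a symmetric tree is unlikely to reach a large depth without producing many nodes on the way.

LEMMA 4. *Let $h\ge1$ and $\theta_0,\dots,\theta_{h-1}\ge0$. Put*

$$
\Theta=\sum_{v\ \mathrm{internal},\ d(v)<h}\theta_{d(v)},\qquad\sigma=\sum_{d<h}\sqrt{\theta_d}.
$$

*Every symmetric random tree satisfies*

$$
\sinh^2(\sigma/2)\;\mathbb E\big[e^{-\Theta};H\ge h\big]\le\mathbb E\big[1-e^{-\Theta}\big].
$$

PROOF. Let $a=\mathbb E[e^{-\Theta}]$ and $b=\mathbb E[e^{-\Theta};H<h]$. The assertion is equivalent to

$$
1-a\ge\tanh^2(\sigma/2)\,(1-b). \tag{13}
$$

We prove (13) for all symmetric laws by induction on $h$, starting from the trivial case $h=0$. The inequality is linear in the law. For $h\ge1$ it holds for the single leaf, where $a=b=1$. So we need only treat $P\vee P$ with $P$ symmetric.

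From now on, let $a$ and $b$ refer to $P$, with level $h-1$ and weights $\theta_1,\dots,\theta_{h-1}$. Put

$$
\theta=\theta_0,\quad\delta=\tfrac12\sqrt\theta,\quad\phi=\tfrac12\sigma-\delta,\quad r=\tanh^2\phi,\quad R=\tanh^2(\phi+\delta).
$$

The induction hypothesis is $a\le rb+1-r$. The corresponding quantities for $P\vee P$ are $e^{-\theta}a^2$ and $e^{-\theta}b^2$, so we must show that

$$
e^{-\theta}(a^2-Rb^2)\le1-R. \tag{14}
$$

If $\theta=0$, then $R=r$ and (14) follows from convexity of the square. If $\theta>0$, then $R>r\ge r^2$, and maximizing a quadratic in $b$ gives

$$
a^2-Rb^2\le(rb+1-r)^2-Rb^2\le\frac{(1-r)^2R}{R-r^2}.
$$

In view of the identity $(1-R)(R-r^2)=(1-r)^2R-(R-r)^2$, it is enough to prove

$$
\frac{R-r}{1-r}\le\sqrt R\,\sqrt{1-e^{-\theta}} . \tag{15}
$$

With $t=\sqrt R$, we have

$$
\begin{aligned}
\frac{R-r}{1-r}&=1-\frac{\cosh^2\phi}{\cosh^2(\phi+\delta)}=1-(\cosh\delta-t\sinh\delta)^2\\
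&=2t\cosh\delta\sinh\delta-(1+t^2)\sinh^2\delta\le t\,(1-e^{-2\delta}),
\end{aligned}
$$

where we used $1+t^2\ge2t$. It remains to check that $(1-e^{-u})^2\le1-e^{-u^2}$ for $u=2\delta$. This is equivalent to $\log(2-e^{-u})\ge u-u^2$. The two sides have the same value and slope at $0$, and the left side has second derivative $-2e^u/(2e^u-1)^2\ge-2$. This proves (15). □

PROOF OF THEOREM 3. *Step 1. The mean.* Fix $\theta,m>0$ and reweight the law by $e^{-\theta N}$. The new law is symmetric, and under it $N$ has all moments. At each potential node $v$, given that it is internal and given the common type of its subtrees, $L_v$ and $R_v$ are independent and identically distributed. The conditional mean of $(L_v-m)(R_v-m)$ is therefore a square. Hence

$$
\mathbb E\Big[e^{-\theta N}\sum_v(L_v-m)(R_v-m)\Big]\ge0 .
$$

Each pair of leaves has one most recent common ancestor, so the sum equals $\binom N2-mS+m^2(N-1)$. Choosing $m=1/(2\sqrt\theta)$ gives

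$$
\mathbb E\big[Se^{-\theta N}\big]\le\mathbb E\Big[\Big(N^2\sqrt\theta+\frac N{2\sqrt\theta}\Big)e^{-\theta N}\Big].
$$

Integrate over $\theta\in(0,\infty)$. The left side becomes $\mathbb E[S/N]$. The right side becomes $\big(\Gamma(\tfrac32)+\tfrac12\Gamma(\tfrac12)\big)\mathbb E[\sqrt N]$, which proves (2).

*Step 2. Localizing the size.* Below, $K$ denotes an absolute constant that may change from line to line. We may assume $x\ge4$. For real $n>0$, let $\psi(n)=\mathbb E[(N/n)e^{-N/n}]$.

Apply Lemma 4 to the law reweighted by $e^{-N/n}$, and use $1-e^{-\Theta}\le N\max_d\theta_d$. For $\sigma\ge1$ and any real $w$, this gives

$$
\begin{aligned}
\mathbb P(N\le n,\ H\ge h,\ \Theta\le w)&\le e^{1+w}\,\mathbb E\big[e^{-N/n-\Theta};H\ge h\big]\\
&\le Ke^{w-\sigma}\,\big(n\max_d\theta_d\big)\,\psi(n).
\end{aligned} \tag{16}
$$

Put $\varepsilon=x^{-2}$, and let $n$ range over the numbers $(1+\varepsilon)^k$ with $k\ge0$. The events

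$$
E_n=\{n/(1+\varepsilon)<N\le n\}
$$

form a partition. As a function of $\log u$, the function $ue^{-u}$ is unimodal, bounded by $1$, and has integral $1$. Therefore

$$
\sum_n\psi(n)\le1+\frac1{\log(1+\varepsilon)}\le3x^2 . \tag{17}
$$

*Step 3. The height.* Take $h=\lceil x\sqrt{n/(1+\varepsilon)}\,\rceil$ and $\theta_d=x^2/(4n)$. Then $\sigma\ge x^2/2-1/4$, and $\Theta\le x^2/4$ on $E_n$. By (16),

$$
\mathbb P\big(E_n,\ H\ge x\sqrt N\big)\le Kx^2e^{-x^2/4}\psi(n).
$$

Summing with (17) proves (3).

*Step 4. The Sackin index.* By (3), the event $\{H\ge2x\sqrt N\}$ has probability at most $Kx^4e^{-x^2}$. It remains to consider

$$
E_n\cap\big\{S\ge xN^{3/2},\ H<2x\sqrt N\big\}.
$$

On this event $x\sqrt N\le H\le N$, so it is empty unless $x\le\sqrt n$. Put $\Delta=\lceil\sqrt n/x\rceil\le2\sqrt n/x$. Subdivide the event according to the largest multiple $h$ of $\Delta$ with $h\le H$, and write $h=u\sqrt n$. Then $x/2\le u\le2x$, and there are at most $2x^2$ possible values of $h$.

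For each of them, choose

$$
\alpha=\frac{3x}2,\qquad\theta_d=\frac{\alpha(h-d)}{n^{3/2}} .
$$

Then $n\max_d\theta_d=\alpha u\le3x^2$ and $\sigma\ge\frac23\sqrt\alpha\,u^{3/2}\ge1$. On the corresponding event, with sums over internal nodes,

$$
\begin{aligned}
\sum_{v:\,d(v)<h}(h-d(v))&\le\sum_v(H-d(v))=(H+2)(N-1)-S\\
&\le(h+\Delta+2)n-xn^{3/2}\Big(1-\frac{3\varepsilon}2\Big)\le n^{3/2}\Big(u-x+\frac6x\Big).
\end{aligned}
$$

So we may take $w=\alpha(u-x)+9$ in (16). The function $\alpha u-\frac23\sqrt\alpha\,u^{3/2}$ is largest at $u=\alpha$, whence

$$
w-\sigma\le9+\frac{\alpha^2}3-\alpha x=9-\frac{3x^2}4 .
$$

Each pair $(n,h)$ thus contributes at most $Kx^2e^{-3x^2/4}\psi(n)$. Summing over $h$, and then over $n$ by (17), proves (4). □

REMARK 5. The height bound (3) also holds when a node may have any finite number $k\ge2$ of conditionally independent and identically distributed subtrees. Give such a node the weight $k\theta_d/2$ in $\Theta$, so that $\Theta\le N\max_d\theta_d$ still holds. With $a'=e^{-\theta}a^2$ and $b'=e^{-\theta}b^2$, inequality (14) reads $1-a'\ge R(1-b')$. Since $a'\ge b'$ and $(1-u^{k/2})/(1-u)$ is nondecreasing, it implies $1-(a')^{k/2}\ge R(1-(b')^{k/2})$. This is the induction step for Lemma 4, and Steps 2 and 3 are unchanged.

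PROOF OF THEOREM 4. We use three known facts about the uniform model with $n$ leaves.

- Both $S/n^{3/2}$ and $C/n^{3/2}$ converge in law, and their means converge, to those of $\mathcal A=\sqrt8\int_0^1e(t)\,dt$. Here $e$ is the standard Brownian excursion and $\mathbb E[\mathcal A]=\sqrt\pi$ ([25] and [7], Theorems 3 and 4).
- We have $\log\mathbb P(\int_0^1e>x)\sim-6x^2$ [15], and so $\log\mathbb P(\mathcal A>x)\sim-3x^2/4$.
- The ratio $H/\sqrt n$ converges in law to a theta-distributed variable $\mathcal H$ with $\log\mathbb P(\mathcal H>x)\sim-x^2/4$ [11].

The upper bounds are given by Theorem 3. For the lower bounds we use species that fall into stasis, a mechanism also considered in [23]. Fix $0<\gamma\le1/2$. At time $r$, an active species splits at rate $\gamma/(\tau-r)$ and becomes permanently inactive at rate $(1-\gamma)/(\tau-r)$. All species are sampled. Then $T$ is the binary Galton–Watson tree with splitting probability $\gamma$, and $T_n$ follows the uniform model.

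At $\gamma=1/2$ we have $\mathbb E[z^N]=1-\sqrt{1-z}$ and $\mathbb P(N\ge m)\sim(\pi m)^{-1/2}$. The expectation $\mathbb E[\sqrt N]$ is finite for $\gamma<1/2$, and by Fatou's lemma it tends to infinity as $\gamma\uparrow1/2$. Since $\mathbb E[Z/N\mid N=n]\sim\sqrt{\pi n}$ does not depend on $\gamma$, the ratio $\mathbb E[Z/N]/\mathbb E[\sqrt N]$ tends to $\sqrt\pi$.

For the tails, run a constant-rate pure birth process until time $\tau/2$, chosen so that the number $J$ of species is geometric with mean $k$. Afterwards use the mechanism above with $\gamma=1/2$. This attaches $J$ independent critical trees. We have $\mathbb P(k\le J\le2k)\to e^{-1}-e^{-2}$ as $k\to\infty$.

Fix $0<\delta<1$. The total size of $2k$ critical trees, divided by $k^2$, converges to the stable law with Laplace transform $e^{-2\sqrt\theta}$. This total is therefore at most $\delta k^2$ with probability bounded away from zero for large $k$.

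Given $J\in[k,2k]$, consider the following event for a specified one of the $J$ trees. That tree has size $N'\ge k^2$ and index $Z'>x((1+\delta)N')^{3/2}$, while the other trees have total size at most $\delta k^2$. These $J$ events are disjoint, and each implies $Z\ge xN^{3/2}$. Letting $k\to\infty$, we obtain

$$
\sup\mathbb P\big(Z\ge xN^{3/2}\big)\ge c_\delta\,\mathbb P\big(\mathcal A>(1+\delta)^{3/2}x\big),
$$

where $c_\delta>0$ does not depend on $x$. The same argument gives

$$
\sup\mathbb P\big(H\ge x\sqrt N\big)\ge c_\delta\,\mathbb P\big(\mathcal H>(1+\delta)^{1/2}x\big).
$$

Take logarithms, divide by $x^2$, let $x\to\infty$, and then let $\delta\to0$. □

## REFERENCES

[1] ADDARIO-BERRY, L. (2019). Most trees are short and fat. *Probab. Theory Related Fields* **173** 1–26.

[2] ADDARIO-BERRY, L., BELTRAN, P., STUFLER, B. and THÉVENIN, P. (2025). Scaling limits of multitype Bienaymé trees. arXiv:2507.23241.

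[3] ADDARIO-BERRY, L., DEVROYE, L. and JANSON, S. (2013). Sub-Gaussian tail bounds for the width and height of conditioned Galton–Watson trees. *Ann. Probab.* **41** 1072–1087.

[4] ADDARIO-BERRY, L. and DONDERWINKEL, S. (2022). Random trees have height $O(\sqrt n)$. arXiv:2201.11773.

[5] ALDOUS, D. J. (2001). Stochastic models and descriptive statistics for phylogenetic trees, from Yule to today. *Statist. Sci.* **16** 23–34.

[6] BLUM, M. G. B. and FRANÇOIS, O. (2006). Which random processes describe the tree of life? A large-scale study of phylogenetic tree imbalance. *Syst. Biol.* **55** 685–691.

[7] BLUM, M. G. B., FRANÇOIS, O. and JANSON, S. (2006). The mean, variance and limiting distribution of two statistics sensitive to phylogenetic tree balance. *Ann. Appl. Probab.* **16** 2195–2214.

[8] CHAN, K. M. A. and MOORE, B. R. (2002). Whole-tree methods for detecting differential diversification rates. *Syst. Biol.* **51** 855–865.

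[9] DAVENPORT, H. and PÓLYA, G. (1949). On the product of two power series. *Canad. J. Math.* **1** 1–5.

[10] FITZJOHN, R. G. (2010). Quantitative traits and diversification. *Syst. Biol.* **59** 619–633.

[11] FLAJOLET, P. and ODLYZKO, A. (1982). The average height of binary trees and other simple trees. *J. Comput. System Sci.* **25** 171–213.

[12] HAGEN, O., HARTMANN, K., STEEL, M. and STADLER, T. (2015). Age-dependent speciation can explain the shape of empirical phylogenies. *Syst. Biol.* **64** 432–440.

[13] HEARD, S. B. (1996). Patterns in phylogenetic tree balance with variable and evolving speciation rates. *Evolution* **50** 2141–2148.

[14] HOGGAR, S. G. (1974). Chromatic polynomials and logarithmic concavity. *J. Combin. Theory Ser. B* **16** 248–254.

[15] JANSON, S. and LOUCHARD, G. (2007). Tail estimates for the Brownian excursion area and other Brownian areas. *Electron. J. Probab.* **12** 1600–1632.

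[16] KENDALL, D. G. (1948). On the generalized "birth-and-death" process. *Ann. Math. Statist.* **19** 1–15.

[17] KERSTING, S. J., WICKE, K. and FISCHER, M. (2024). Tree balance in phylogenetic models. arXiv:2406.05185.

[18] KIRKPATRICK, M. and SLATKIN, M. (1993). Searching for evolutionary patterns in the shape of a phylogenetic tree. *Evolution* **47** 1171–1181.

[19] LAMBERT, A. (2018). The coalescent of a sample from a binary branching process. *Theor. Popul. Biol.* **122** 30–35.

[20] LAMBERT, A. and STADLER, T. (2013). Birth–death models and coalescent point processes: The shape and probability of reconstructed phylogenies. *Theor. Popul. Biol.* **90** 113–128.

[21] MADDISON, W. P., MIDFORD, P. E. and OTTO, S. P. (2007). Estimating a binary character's effect on speciation and extinction. *Syst. Biol.* **56** 701–710.

[22] MALIET, O., HARTIG, F. and MORLON, H. (2019). A model with many small shifts for estimating species-specific diversification rates. *Nat. Ecol. Evol.* **3** 1086–1092.

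[23] PINELIS, I. (2003). Evolutionary models of phylogenetic trees. *Proc. R. Soc. Lond. B* **270** 1425–1431.

[24] SLOWINSKI, J. B. and GUYER, C. (1989). Testing the stochasticity of patterns of organismal diversity: An improved null model. *Amer. Nat.* **134** 907–921.

[25] TAKÁCS, L. (1991). A Bernoulli excursion and its various applications. *Adv. in Appl. Probab.* **23** 557–585.
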